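\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}

\newcommand{\fD}{\mathfrak{D}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fl}{\mathcal{F}_{\mathrm{loc}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BS}{\mathcal{B}(\Sigma_1)}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\Rfn}{\mathsf{Rfn}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\newcommand{\num}{\underline}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The optimal form of Shavrukov's non-isomorphism theorem for diagonalizable algebras}
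\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if the diagonalizable algebras of two $\Sigma_1$-sound theories are elementarily equivalent, then, once a single true $\Pi_1$-sentence is added to both, the theories prove the same boolean combinations of $\Sigma_1$-sentences and provably agree on the provability of each of them. From this we derive the optimal form of the non-isomorphism theorem of Shavrukov, Adamsson and Kolmakov. The extra iteration of the reflection function in Kolmakov's bound is replaced with a function that is total on $\Sigma_1$-definable elements. The new bound holds at every argument, and it is attained. Both of Kolmakov's questions about his theorem are answered negatively. We also show that all homomorphisms between these algebras are injective, and we characterize, up to a true $\Pi_1$-sentence, the pairs of theories with recursively isomorphic algebras.
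\end{abstract}

\section{Introduction}

Let $T$ be a $\Sigma_1$-sound extension of elementary arithmetic $\EA$ with a fixed elementary axiomatization. The sentences of $T$ modulo provable equivalence form a boolean algebra, on which the provability predicate of $T$ acts as an operator $\Box_T$. The resulting structure $\fD_T$ is the \emph{diagonalizable algebra of} $T$. The notion goes back to Magari \cite{Mag75}. By a theorem of Pour-El and Kripke \cite{PK67}, the boolean algebra alone does not depend on $T$. We are concerned with what can be recovered about $T$ when the operator is present.

The known answers involve the \emph{reflection function} $\sR_T(x)$, which is the least bound on the least witnesses of all $\Sigma_1$-sentences having a $T$-proof with g\"odelnumber at most $x$. The first of them is due to Shavrukov \cite{Shav93}, \cite[Theorem 2.11]{Shav97b}.

\begin{theorem}\label{th:shavnon}
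If $T$ proves that $\sR_S$, under its natural definition, is total, then $\fD_T$ and $\fD_S$ are not elementarily equivalent.
\end{theorem}

Shavrukov \cite{Shav97a} also found a sufficient condition for isomorphism. We quote the slightly weakened version given in \cite{Kol}. Here $\BS$ is the class of boolean combinations of $\Sigma_1$-sentences.

\begin{theorem}\label{th:shaviso}
Suppose that $T$ and $S$ have the same $\BS$-theorems, and both prove that for every $x$ there is $y$ such that each $\BS$-sentence with a proof $\le x$ in one of the theories has a proof $\le y$ in the other. Then $\fD_T$ and $\fD_S$ are recursively isomorphic.
\end{theorem}

Adamsson \cite{Adam11} turned Theorem \ref{th:shavnon} into an inequality between growth rates and extended it to epimorphisms. His inequality was sharpened by Kolmakov \cite[Theorem 4]{Kol}, whose result is the strongest of this kind known to us. Let $\cF^k_T(U)$ be the class of functions $F$ for which $U$ proves $\forall x\,\Box_T^{(k)}(F(\num x)\text{ is defined})$.

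\begin{theorem}\label{th:kol}
If there is an epimorphism from $\fD_T$ onto $\fD_S$, then there is an elementary function $q$ such that for all $k\in\nat$ and $F\in\cF^k_T(T)$,
$$
F(n)\le \sR_S^{(k+1)}(q(n))\quad\text{for infinitely many } n.
$$
In particular, some function in $\cF^{k+1}_S(\EA)$ is dominated by no function in $\cF^k_T(T)$.
\end{theorem}

This bound loses one iteration of $\sR_S$, and it holds only infinitely often. Kolmakov asked about both defects. His Question 1 is whether an epimorphism implies that no function in $\cF^1_T(T)$ dominates all functions in $\cF^1_S(T)$. His Question 2 is whether the inequality holds for almost all $n$.

In this paper we find the exact bound. Let $\Fl(S)$ be the class of computable functions which, under a suitable definition, converge at every $\Sigma_1$-definable element of every model of $S$. This class is closed under composition, and each of its members is below $\sR_S$ infinitely often. Our main theorem (Theorem \ref{th:main}) assumes only that $\fD_T$ and $\fD_S$ are elementarily equivalent. It gives, for each $F\in\cF^k_T(T)$, a function $g\in\Fl(S)$ such that
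$$
F(n)\le \sR_S^{(k)}(g(n))\quad\text{for all } n.
$$
Theorem \ref{th:kol} follows, with $q(n)=n$. For $k\ge1$ and nondecreasing functions the bound cannot be improved: every nondecreasing $g\in\Fl(S)$ occurs for some $T$ with $\fD_T=\fD_S$ (Theorem \ref{th:opt}). As a consequence, both of Kolmakov's questions have negative answers.

The earlier proofs compare growth rates by means of Blum's compression theorem. We prove instead a rigidity theorem (Theorem \ref{th:rigid}): \emph{every epimorphism is an isomorphism, and it fixes all $\Sigma_1$-sentences modulo one true $\Pi_1$-sentence.} This also separates theories with equally fast reflection functions. Moreover, it leads to a converse of Theorem \ref{th:shaviso}. We obtain a condition which is necessary and sufficient for $\fD_{T+\pi}$ and $\fD_{S+\pi}$ to be recursively isomorphic for some true $\Pi_1$-sentence $\pi$ (Corollary \ref{cor:crit}). This is not a complete classification of the algebras $\fD_T$; what remains open is stated at the end.

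Section 2 fixes the notation. Section 3 proves the rigidity theorem. In Section 4 we study the class $\Fl(T)$ and its relatives. Section 5 contains the main theorem, its converse and applications. Section 6 deals with recursive isomorphisms.

\section{Preliminaries}

We follow the conventions of \cite{Kol}, whose statements we cite by their numbers in the arXiv version. A \emph{theory} is a $\Sigma_1$-sound extension of $\EA$, possibly via a fixed translation of the arithmetical language. It comes with an elementary axiomatization and the corresponding standard predicates $\Prf_T$ and $\Box_T$. We write $T\vdash_x\phi$ if $\phi$ has a $T$-proof with g\"odelnumber at most $x$. Sentences are identified with their g\"odelnumbers and with the elements of $\fD_T$ they represent. Elementary equivalence is denoted by $\equiv$, and $k$-fold iteration by the superscript $(k)$. A function $f$ is \emph{bounded} by $g$ if $f(n)\le g(n)$ for all $n$, and \emph{dominated} by $g$ if $f(n)<g(n)$ for almost all $n$.

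A $\Sigma_1$-formula has the form $\exists z\,\delta$ with $\delta\in\Delta_0$, and a \emph{witness} of it is a number $z$ satisfying $\delta$. Formulas built from elementary ones by $\land,\lor,\exists$ are tacitly rewritten in this form, so that the new quantifier bounds the old ones. In particular, $T\vdash_x\Box_T\phi$ implies $T\vdash_{\sR_T(x)}\phi$. The formula $\sigma\prec\tau$ says that $\sigma$ has a witness $z$ while $\tau$ has none $\le z$. The formula $\sigma\preceq\tau$ is the same with $<z$. In $\EA$, the formulas $\sigma\prec\tau$ and $\tau\preceq\sigma$ are incompatible, and their disjunction is equivalent to $\sigma\lor\tau$.

We fix an elementary enumeration $\sigma_0,\sigma_1,\dots$ of all $\Sigma_1$-sentences. The lattice of $\Sigma_1$-sentences modulo provability in $U$ is denoted by $\Sigma_1/U$. Every $\BS$-sentence is equivalent to a conjunction of implications between $\Sigma_1$-sentences. Besides the usual truth definitions $\Tr_{\Delta_0}$ (which is elementary) and $\Tr_{\Sigma_1}$, we use a truth definition $\Tr$ for $\BS$, obtained from the one for $\Pi_2$. It satisfies $\EA\vdash\forall\beta\in\BS\,\Box_{\EA}(\Tr(\num\beta)\eqv\beta)$.

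If $\pi$ is a true $\Pi_1$-sentence, then $T+\pi$ is $\Sigma_1$-sound, and $\Box_{T+\pi}\phi$ is $\EA$-provably equivalent to $\Box_T(\pi\to\phi)$. Every r.e.\ set of true $\Pi_1$-sentences follows in $\EA$ from a single true $\Pi_1$-sentence, namely the one asserting that all members of the set are true.

The theory $T_\omega$ is $T+\{\neg\Box_T^{(n)}\bot\mid n\in\nat\}$. We regard $\Box^{(x)}_T\bot$ as a $\Sigma_1$-formula which is provably monotone in $x$, and put $\#^x_T:=\Box_T^{(x+1)}\bot\land\neg\Box_T^{(x)}\bot$. Then $\EA\vdash\#^x_T\land\#^y_T\to x=y$.

Officially, $F\in\cF^k_T(U)$ means that $U\vdash\forall x\,\Box_T^{(k)}\exists y\,\psi(\num x,y)$ for some $\Sigma_1$-formula $\psi$ defining the graph of $F$ in $\nat$. For $k=0$ this is read as $U\vdash\forall x\,\exists y\,\psi(x,y)$, and the class is denoted by $\cF(U)$. We use two facts from \cite[Lemma 3.1 and Proposition 3.2]{Kol}, the second of which is based on \cite{Adam11}:
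\begin{equation}\label{eq:facts}
\begin{gathered}
F\in\cF^m_T(\EA)\text{ and }G\in\cF^n_T(\EA)\ \Longrightarrow\ G\circ F\in\cF^{m+n}_T(\EA),\\
\sR_T^{(k)}\in\cF^k_T(\EA).
\end{gathered}
\end{equation}

\section{Homomorphisms and $\Sigma_1$-sentences}

A homomorphism of diagonalizable algebras need not be recursive. To get around this, we code a whole sequence of $\Sigma_1$-sentences by one element. For a sentence $A$ of $T$ put
$$
A[n]_T:=\Box_T(\#^n_T\to A).
$$
The use of $\#^n_T$ for coding is due to Shavrukov \cite{Shav93}. The next lemma combines it with the Friedman--Goldfarb--Harrington argument.

\begin{lemma}\label{lm:code}
For every $\Sigma_1$-formula $\sigma(x)$ there is a sentence $A$ such that for all $n$,
$$
\EA\vdash A[n]_T\eqv\sigma(\num n)\lor\Box_T^{(n+1)}\bot .
$$
\end{lemma}
\begin{proof}
We omit the subscript $T$. Choose $A$ with $\EA\vdash A\eqv\forall x\,(\#^x\to\rho(x))$, where $\rho(x)$ is $\sigma(x)\preceq\Box(\#^{\num x}\to A)$. Let $\rho'(x)$ be $\Box(\#^{\num x}\to A)\prec\sigma(x)$. Note that $\EA\vdash\#^n\to(A\eqv\rho(\num n))$.

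Argue in $\EA$. From $\Box^{(n+1)}\bot$ we get $\Box\neg\#^n$, and so $A[n]$. If $\sigma(\num n)$ holds, then either $\rho'(\num n)$, which implies $A[n]$, or $\rho(\num n)$, which implies $\Box\rho(\num n)$ and again $A[n]$. Conversely, assume $A[n]$ and $\neg\sigma(\num n)$. Then $\rho'(\num n)$ holds, so $\Box\neg\rho(\num n)$ and $\Box(\#^n\to\neg A)$. Together with $A[n]$ this gives $\Box(\Box^{(n+1)}\bot\to\Box^{(n)}\bot)$. L\"ob's theorem yields $\Box^{(n+1)}\bot$.
\end{proof}

For each $T$ we fix a sentence $A_T$ with $\EA\vdash A_T[n]_T\eqv\sigma_n\lor\Box_T^{(n+1)}\bot$ for all $n$. If $e\colon\fD_T\to\fD_S$ is a homomorphism, then $e(\#^n_T)=\#^n_S$, and so
\begin{equation}\label{eq:rec}
S_\omega\vdash e(\sigma_n)\eqv e(A_T)[n]_S\quad\text{for all }n.
\end{equation}
Thus, modulo $S_\omega$, the map $e$ sends $\Sigma_1$-sentences to $\Sigma_1$-sentences, and does so recursively. The following lemma is the key step of the paper. It takes the place of the compression theorem.

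\begin{lemma}\label{lm:key}
Let $V$ be a consistent extension of $\EA$, and let $f$ be a recursive map on $\Sigma_1$-sentences which induces a homomorphism of bounded lattices $\Sigma_1/\EA\to\Sigma_1/V$. Then there is a true $\Pi_1$-sentence $\pi$ such that $V+\pi\vdash f(\sigma)\to\sigma$ for all $\Sigma_1$-sentences $\sigma$.
\end{lemma}
\begin{proof}
The function $f$ has a $\Sigma_1$-representation in $\EA$. So, given $\sigma$, the diagonal lemma effectively provides $\Sigma_1$-sentences $\tau_0,\tau_1$ such that $\EA$ proves
$$
\tau_0\eqv\bigl((\sigma\lor f(\tau_1))\prec f(\tau_0)\bigr),\qquad
\tau_1\eqv\bigl(f(\tau_0)\preceq(\sigma\lor f(\tau_1))\bigr).
$$
If $\tau_1$ were true, then $f(\tau_0)$ would be true, and hence provable in $V$. At the same time $\EA\vdash\neg\tau_0$, whence $V\vdash\neg f(\tau_0)$. So $\tau_1$ is false. If $f(\tau_1)$ were true, then one of $\tau_0,\tau_1$ would be true, necessarily $\tau_0$. Then $\EA\vdash\neg\tau_1$ and $V\vdash\neg f(\tau_1)$, which is again impossible. So $f(\tau_1)$ is false too.

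Since $\EA\vdash\sigma\to\tau_0\lor\tau_1$, we have $V\vdash f(\sigma)\to f(\tau_0)\lor f(\tau_1)$. Also, $\EA$ proves $f(\tau_0)\to\tau_0\lor\tau_1$ and $\tau_0\to\sigma\lor f(\tau_1)$. Hence
$$
V+\neg\tau_1+\neg f(\tau_1)\vdash f(\sigma)\to\sigma .
$$
As $\sigma$ varies, the sentences $\neg\tau_1$ and $\neg f(\tau_1)$ form an r.e.\ set of true $\Pi_1$-sentences. Take a true $\pi$ that implies all of them.
\end{proof}

\begin{proposition}\label{prop:inj}
Every homomorphism $e\colon\fD_T\to\fD_S$ is injective.
\end{proposition}
\begin{proof}
By \eqref{eq:rec}, Lemma \ref{lm:key} applies to $V=S_\omega$ and $f(\sigma_n)=e(A_T)[n]_S$. If $e(\phi)=\top$, then $e(\Box_T\phi)=\top$, so $S_\omega+\pi\vdash\Box_T\phi$. This theory is $\Sigma_1$-sound, whence $T\vdash\phi$.
\end{proof}

We now isolate the properties of $e(A_T)$ that matter when $e$ is an isomorphism. Let $b(i,j)$ be the index of the sentence $\Box_T(A_T[i]_T\to A_T[j]_T)$ in the enumeration of $\Sigma_1$-sentences. Call a sentence $\alpha$ of $S$ a \emph{code of $T$ in $S$} if, for all $i,j$ and all sentences $\psi$ of $S$,
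\begin{itemize}
\item[(C1)] $T_\omega\vdash\sigma_i\to\sigma_j$ if and only if $S_\omega\vdash\alpha[i]_S\to\alpha[j]_S$;
\item[(C2)] $S_\omega\vdash\Box_S\psi\eqv\alpha[n]_S$ for some $n$;
\item[(C3)] $S_\omega\vdash\alpha[b(i,j)]_S\eqv\Box_S(\alpha[i]_S\to\alpha[j]_S)$.
\end{itemize}
Clearly, $A_T$ is a code of $T$ in $T$. Hence $e(A_T)$ is a code of $T$ in $S$ for every isomorphism $e\colon\fD_T\to\fD_S$.

\begin{lemma}\label{lm:rigid}
If $\alpha$ is a code of $T$ in $S$, then there is a true $\Pi_1$-sentence $\pi$, implying all $\neg\Box_T^{(n)}\bot$ and $\neg\Box_S^{(n)}\bot$, such that for all $n\in\nat$ and $\beta\in\BS$,
\begin{itemize}
\item[$(a)$] $S+\pi\vdash\alpha[n]_S\eqv\sigma_n$;
\item[$(b)$] if $T+\pi\vdash\beta$, then $S+\pi\vdash\beta$;
\item[$(c)$] $S+\pi\vdash\Box_T(\pi\to\beta)\to\Box_S(\pi\to\beta)$.
\end{itemize}
The same then holds for every true $\Pi_1$-sentence $\pi'$ that implies $\pi$ in $\EA$.
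\end{lemma}
\begin{proof}
Put $f(\sigma_n)=\alpha[n]_S$. By (C1), $f$ induces an order embedding $\Sigma_1/T_\omega\to\Sigma_1/S_\omega$. It is onto by (C2), since $S_\omega\vdash\sigma_n\eqv A_S[n]_S$. So it is a lattice isomorphism. Its inverse is induced by a recursive map $g$, because $S_\omega$ is r.e. Applying Lemma \ref{lm:key} to $f$ and to $g$, we find one true $\Pi_1$-sentence $\pi$, implying all $\neg\Box_T^{(n)}\bot$ and $\neg\Box_S^{(n)}\bot$, such that for all $\sigma\in\Sigma_1$,
$$
S+\pi\vdash f(\sigma)\to\sigma,\qquad T\vdash g(\sigma)\to\sigma\lor\neg\pi .
$$
Applying $f$ to the second implication, we get $S_\omega\vdash\sigma\to f(\sigma)\lor f(\neg\pi)$. By the first implication, $S+\pi$ refutes $f(\neg\pi)$. This proves $(a)$.

For $(b)$ and $(c)$ we may assume that $\beta$ is $\sigma_i\to\sigma_k$. Let $\sigma_j$ be $\sigma_k\lor\neg\pi$. If $T+\pi\vdash\beta$, then $T\vdash\sigma_i\to\sigma_j$, and $(b)$ follows from (C1) and $(a)$. Next, we have
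$$
T\vdash(\pi\to\beta)\to(A_T[i]_T\to A_T[j]_T),\qquad
S\vdash(\alpha[i]_S\to\alpha[j]_S)\to(\pi\to\beta).
$$
The first holds because $T+\pi\vdash A_T[i]_T\eqv\sigma_i$ and $T\vdash\sigma_j\to A_T[j]_T$. The second follows from $(a)$. By (C3) and $(a)$,
$$
S+\pi\vdash\Box_T(A_T[i]_T\to A_T[j]_T)\eqv\Box_S(\alpha[i]_S\to\alpha[j]_S).
$$
These three facts give $(c)$. For the last assertion, apply $(b)$ and $(c)$ to $\pi'\to\beta$.
\end{proof}

To cover elementary equivalence we must express the existence of a code by a first-order sentence. This requires an interpretation of arithmetic in $\fD_S$. Such an interpretation was first constructed by Shavrukov \cite{Shav97b}. We include a short proof of the version we need, based on the following form of a construction of Lindstr\"om (see \cite[Chapter 5]{Lind}). Until the end of the proof of Proposition \ref{prop:def}, $\Box$ stands for $\Box_S$.

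\begin{lemma}\label{lm:lind}
Let $\lambda(t)$ be a formula such that $\EA\vdash t\le t'\land\lambda(t)\to\lambda(t')$. There is a sentence $A$ such that for every $\Sigma_1$-sentence $\sigma$,
$$
\EA\vdash\Box(\sigma\to A)\eqv\exists t\,\Box(\sigma\to\lambda(\num t)).
$$
\end{lemma}
\begin{proof}
Choose $A$ such that
$$
\EA\vdash A\eqv\exists t\,\bigl(\lambda(t)\land\forall p<t\,\forall\tau\in\Sigma_1\,(\Prf_S(p,\gn{\tau\to A})\to\neg\Tr_{\Sigma_1}(\tau))\bigr).
$$
Argue in $\EA$. If $p$ is a proof of $\sigma\to A$, then $S+\sigma$ proves $A$, and also proves that any $t$ as in $A$ is at most $p$. So it proves $\lambda(\num p)$. For the converse, it suffices to see that $S\vdash\lambda(\num t)\to A$ for every $t$. Under $\lambda(\num t)$, either $t$ itself is as required in $A$, or one of the finitely many $p<t$ is a proof of $\tau\to A$ with $\tau$ true. In the latter case $A$ follows by that very proof. The resulting $S$-proof is elementary in $t$.
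\end{proof}

\begin{proposition}\label{prop:def}
There are first-order formulas which, for every theory $S$, define in $\fD_S$ the set $N=\{\Box^{(n)}\bot\mid n\in\nat\}$ and the addition and multiplication of the exponents $n$.
\end{proposition}
\begin{proof}
Let $B$ consist of $\bot$ and all elements $\Box u$. For $a\in\fD_S$ put
\begin{align*}
X_a&=\{z\in B\mid z\le a\},\\
Y_a&=\{z\in B\mid \Box(d\to a)\le\Box(z\to a)\lor\Box(\Box d\to z)\text{ for all }d\in B\}.
\end{align*}
All these sets contain $\bot$. We claim that $N$ is the intersection of those $X_a$ and $Y_a$ that are closed under $\Box$. This is a first-order definition. Clearly $N$ is included in the intersection, so let $y\in B\setminus N$.

Suppose first that $y$ is below no element of $N$. Apply Lemma \ref{lm:lind} to $\lambda(t)=\Box^{(t)}\bot$. By $\Sigma_1$-soundness, $X_A$ consists of the members of $B$ that are below some element of $N$. This set is closed under $\Box$ and omits $y$.

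Otherwise there is a largest $m$ with $\Box^{(m)}\bot\le y$. Put
$$
D_j(z):=\Box(z\to\Box^{(j)}\bot)\lor\Box(\Box^{(j+1)}\bot\to z).
$$
Then $D_m(y)$ is a false $\Sigma_1$-sentence. Let $\tau_0=\top$ and $\tau_{m+1}=\bot$. If $m\ge1$, define $\Sigma_1$-sentences $\tau_1,\dots,\tau_m$ by simultaneous diagonalization. The sentence $\tau_1$ says $\Box(\tau_m\to D_m(y))$. For $1\le j<m$, the sentence $\tau_{j+1}$ says: there are a witness $x$ of $\tau_j$ and a number $w$ such that every $\Sigma_1$-sentence $\sigma$ with $S\vdash_x\tau_j\to\sigma\lor\tau_{j+1}$ has a witness $\le w$.

Clearly $\tau_{j+1}\le\tau_j$. For $1\le j<m$, if $\tau_j$ is true then so is $\tau_{j+1}$. Indeed, otherwise each of the finitely many $\sigma$ in question would be true by $\Sigma_1$-soundness, which would make $\tau_{j+1}$ true. So the truth of $\tau_1$ would imply that of $\tau_m$, and then that of $D_m(y)$. Hence $\tau_1,\dots,\tau_m$ are false and $\tau_m\not\le D_m(y)$. The latter also holds for $m=0$. Moreover, for $j<m$ and $\sigma\in\Sigma_1$,
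\begin{equation}\label{eq:cons}
\tau_j\le\sigma\lor\tau_{j+1}\ \Longrightarrow\ \tau_{j+1}\le\sigma .
\end{equation}
For $j=0$ this follows from $\Sigma_1$-soundness. For $j\ge1$ it holds because the witnesses of the false sentence $\tau_j$ provably exceed any given proof.

Let $h(t)$ be the largest $j\le m$ such that $j=0$ or $\tau_j$ has a witness $\le t$. Apply Lemma \ref{lm:lind} to $\lambda(t)=\Box^{(h(t))}\bot$. For $d\in B$ and $j\le m$ we get
$$
S+\tau_j+\neg\tau_{j+1}\vdash\Box(d\to A)\eqv\Box(d\to\Box^{(j)}\bot).
$$
It follows that an element $z\in B$ lies in $Y_A$ if and only if $\tau_j\land\neg\tau_{j+1}\le D_j(z)$ for all $j\le m$. For one direction take $d=\Box^{(j)}\bot$. For the other use $\Box(d\to\Box^{(j)}\bot)\le\Box(\Box d\to\Box^{(j+1)}\bot)$. In particular, $y\notin Y_A$. If $z\in Y_A$, then \eqref{eq:cons} gives $\tau_{j+1}\le D_j(z)\le D_{j+1}(\Box z)$ for $j<m$, while $D_0(\Box z)=\top$. So $Y_A$ is closed under $\Box$, and the claim is proved.

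Identify $n$ with $x=\Box^{(n)}\bot$. Then $\alpha[n]_S$ is the term $\Box(\Box x\land\neg x\to\alpha)$, and $S_\omega\vdash\phi$ means that $\phi\lor x=\top$ for some $x\in N$. Hence the relation
$$
\{(i,j)\mid S_\omega\vdash\alpha[i]_S\to\gamma[j]_S\}
$$
is uniformly definable from the parameters $\alpha,\gamma$. Every binary relation $R$ on $\{0,\dots,k\}$ is the restriction of one of these. To see this, take pairwise incompatible $\Sigma_1$-sentences $\rho_0,\dots,\rho_k$, each consistent with $S_\omega$; they exist by Rosser's construction. By Lemma \ref{lm:code} we can make $\alpha[i]_S$ equivalent to $\rho_i$, and $\gamma[j]_S$ equivalent to $\bigvee_{R(i,j)}\rho_i$, in $S_\omega$. So we can quantify over all binary relations on any finite initial segment of $N$. Addition and multiplication are then defined by their recursion equations.
\end{proof}

\begin{theorem}\label{th:rigid}
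If $\fD_T\equiv\fD_S$, then there is a true $\Pi_1$-sentence $\pi$ such that
\begin{itemize}
\item[$(i)$] $T+\pi$ and $S+\pi$ have the same $\BS$-theorems;
\item[$(ii)$] both theories prove $\Box_{T+\pi}\beta\eqv\Box_{S+\pi}\beta$ for each $\beta\in\BS$.
\end{itemize}
Every epimorphism $e\colon\fD_T\to\fD_S$ is an isomorphism. Given such an $e$, one can choose $\pi$ so that, in addition,
\begin{itemize}
\item[$(iii)$] $e(\pi)=\pi$, and $e$ induces an isomorphism $\fD_{T+\pi}\to\fD_{S+\pi}$ that fixes every $\BS$-sentence.
\end{itemize}
In all cases $\pi$ may be replaced with any stronger true $\Pi_1$-sentence.
\end{theorem}
\begin{proof}
The relation $T_\omega\vdash\sigma_i\to\sigma_j$ and the function $b$ are arithmetical. So, by Proposition \ref{prop:def}, there is a first-order sentence which holds in $\fD_S$, for any $S$, exactly when $T$ has a code in $S$. It holds in $\fD_T$. Thus, if $\fD_T\equiv\fD_S$, each of the theories has a code in the other. Apply Lemma \ref{lm:rigid} in both directions with a common $\pi$. This gives $(i)$, and each theory proves one of the two implications in $(ii)$. These implications are $\BS$-sentences, so by $(i)$ both theories prove both.

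An epimorphism $e$ is an isomorphism by Proposition \ref{prop:inj}. Use the codes $e(A_T)$ and $e^{-1}(A_S)$. By \eqref{eq:rec} and Lemma \ref{lm:rigid}$(a)$, for all $\beta\in\BS$,
$$
S+\pi\vdash e(\beta)\eqv\beta,\qquad T+\pi\vdash e^{-1}(\beta)\eqv\beta .
$$
For $\beta=\pi$ this gives $\pi\le e(\pi)$ in $\fD_S$ and $\pi\le e^{-1}(\pi)$ in $\fD_T$. Hence $e(\pi)=\pi$, and $e(\Box_T(\pi\to\phi))=\Box_S(\pi\to e(\phi))$ for all $\phi$. This proves $(iii)$.
\end{proof}

\section{Reflection function and the classes $\Fl^k(T)$}

For a $\Sigma_1$-formula $\sigma(x)=\exists z\,\delta(x,z)$, let $\sigma^!(x)$ say that $x$ is the first component of the least pair satisfying $\delta$. In $\EA$, this $\Sigma_1$-formula implies $\sigma(x)$, holds of at most one $x$, and holds of some $x$ if $\sigma$ does. The elements of a model $M$ which satisfy one of the formulas $\sigma^!$ are its \emph{$\Sigma_1$-definable elements}. They form a set $\cK(M)$. If $a\in\cK(M)$, $\psi\in\Sigma_1$ and $M\models\exists y\,\psi(a,y)$, then $M\models\psi(a,b)$ for some $b\in\cK(M)$. For the connection between definable elements and local reflection see \cite{Kol19}.

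We say that $T$ \emph{locally proves} $\chi(x)$ if $M\models\chi(a)$ whenever $M\models T$ and $a\in\cK(M)$. Let $\Fl^k(T)$ be the class of functions $F\colon\nat\to\nat$ such that $T$ locally proves
$$
\Box_T^{(k)}\exists y\,\psi(\num x,y)
$$
for some $\Sigma_1$-definition $\psi$ of the graph of $F$. For $k=0$ the formula is $\exists y\,\psi(x,y)$, and we write $\Fl(T)$. Clearly $\cF^k_T(T)\subseteq\Fl^k(T)$, and $\Fl(T)$ is closed under composition.

\begin{lemma}\label{lm:bound}
For every $F\in\Fl^k(S)$ there is $g\in\Fl(S)$ such that $F$ is bounded by $\sR_S^{(k)}\circ g$. If $k\ge1$, there is also a nondecreasing $g\in\Fl(S)$ such that $\min_{x\ge n}F(x)\le\sR_S^{(k)}(g(n))$ for all $n$.
\end{lemma}
\begin{proof}
For $k=0$ take $g=F$. Let $k\ge1$, and let $\psi$ be a definition of $F$ as above. Let $g(n)$ be the least $p$ with $S\vdash_p\Box_S^{(k-1)}\exists y\,\psi(\num n,y)$. It exists by $\Sigma_1$-soundness, and $g\in\Fl(S)$ by the choice of $\psi$. Applying $\sR_S$ to $g(n)$ a total of $k-1$ times, we obtain a bound on a proof of $\exists y\,\psi(\num n,y)$. One more application bounds $F(n)$.

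For the second claim, let $g(n)$ be the least $p$ such that $S\vdash_p\Box_S^{(k-1)}\exists y\,\psi(\num x,y)$ for some $x$ with $n\le x\le p$, and argue in the same way.
\end{proof}

The next lemma shows that the functions in $\Fl(S)$, and hence all their iterates, cannot keep up with $\sR_S$. It uses a nonrecursive r.e.\ set in the same way as \cite{Shav93}.

\begin{lemma}\label{lm:small}
If $g\in\Fl(S)$, then $g(n)\le\sR_S(n)$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $\eta(i,x)$ be an elementary formula saying that $x\ge i$ is the code of a halting computation of the $i$th machine on the empty input. For a suitable definition $\psi$ of $g$ and every $i$,
$$
S\vdash\exists x\,\eta(\num i,x)\to\exists x\,\exists y\,(\eta(\num i,x)\land\psi(x,y)).
$$
Let $j(i)$ be the least proof of this sentence. The function $j$ is total recursive, and the halting problem is undecidable. So there are infinitely many $n$ such that $\eta(i,n)$ and $j(i)\le n$ hold for some $i$. For such $n$, provable $\Sigma_1$-completeness and modus ponens give a proof $\le q(n)$ of the consequent. Here $q$ is a strictly increasing elementary function that does not depend on $g$. Hence $g(n)\le\sR_S(q(n))$ for infinitely many $n$. Now apply this to $g\circ q\in\Fl(S)$ in place of $g$.
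\end{proof}

On the other hand, a function in $\Fl(S)$ can be very large at arguments that are far from all numbers with short definitions.

\begin{proposition}\label{prop:wild}
For every theory $S$ and every recursive function $H$ there is a nondecreasing $g\in\Fl(S)$ which dominates every nondecreasing function in $\cF(S)$ and satisfies $g(n)\ge H(n)$ for infinitely many $n$.
\end{proposition}
\begin{proof}
We may assume that $H$ is strictly increasing and $H(n)>n$. Fix a total function $t$ with elementary graph such that $t(i)\ge H^{(2i+1)}(0)$. Call $x$ an \emph{$i$-point} if $x$ is the least witness of $\sigma_i$ and $x\ge t(i)$. For each $i$ there is at most one $i$-point. It exists for infinitely many $i$, since the truth of $\Sigma_1$-sentences is undecidable. Let $g(n)$ be the least $y$ for which there are $i\le x$ with $n\le x\le y$ such that
\begin{itemize}
\item $x$ is an $i$-point;
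\item for every $\Delta_0$-formula $\delta$ with $S\vdash_i\forall u\,\exists v\,\delta(u,v)$, there is $v\le y$ with $\delta(x,v)$.
\end{itemize}
This is an elementary condition on $n$ and $y$. The function $g$ is total, by $\Sigma_1$-soundness, and nondecreasing.

Let $M\models S$ and $a\in\cK(M)$. If $a$ is standard, then $g(a)$ is defined in $M$ by $\Sigma_1$-completeness. Otherwise $a\le x$, where $x$ is the least witness in $M$ of $\sigma_i$ for some standard $i$. Being nonstandard, $x$ is an $i$-point. The second clause concerns finitely many standard theorems of $S$, so a suitable $y$ exists in $M$. Hence $g\in\Fl(S)$.

Let $f\in\cF(S)$ be nondecreasing. Choose $j$ and $\delta$ so that $S\vdash_j\forall u\,\exists v\,\delta(u,v)$ and $\delta(u,v)$ implies $v>f(u)$. If $n$ exceeds all $i$-points with $i<j$, then the index $i$ in the definition of $g(n)$ is at least $j$. So $g(n)>f(x)\ge f(n)$.

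Finally, an $i$-point below $H^{(2k+1)}(0)$ has $i<k$. So at least $k+1$ of the $2k+1$ intervals $[H^{(r)}(0),H^{(r+1)}(0))$, $r\le 2k$, contain no $i$-point for any $i$. If $n$ is the left end of such an interval, then $g(n)\ge H(n)$.
\end{proof}

\section{The non-isomorphism theorem and its corollaries}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Suppose that there is an epimorphism from $\fD_T$ onto $\fD_S$, or merely that $\fD_T\equiv\fD_S$. Then $\Fl^k(T)=\Fl^k(S)$ for all $k\in\nat$. Consequently, for every $F\in\cF^k_T(T)$ there is $g\in\Fl(S)$ such that
$$
F(n)\le\sR_S^{(k)}(g(n))\quad\text{for all }n.
$$
In particular, $F(n)\le\sR_S^{(k+1)}(n)$ for infinitely many $n$.
\end{theorem}
\begin{proof}
In either case $\fD_T\equiv\fD_S$, by Proposition \ref{prop:inj}. Let $\pi$ be given by Theorem \ref{th:rigid}. We claim that for every $\Sigma_1$-sentence $\theta$,
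\begin{equation}\label{eq:iter}
S\vdash\Box_T^{(k)}\theta\lor\neg\pi\to\Box_S^{(k)}(\theta\lor\neg\pi).
\end{equation}
This is trivial for $k=0$. In the induction step, the case $\neg\pi$ follows from provable $\Sigma_1$-completeness. For the other case, Theorem \ref{th:rigid}$(ii)$ and the induction hypothesis give
\begin{align*}
S+\pi\vdash\Box_T\Box_T^{(k)}\theta&\to\Box_T(\pi\to\Box_T^{(k)}\theta)\\
&\to\Box_S(\pi\to\Box_T^{(k)}\theta)\\
&\to\Box_S\Box_S^{(k)}(\theta\lor\neg\pi).
\end{align*}

Let $F\in\Fl^k(T)$, with the corresponding definition $\psi$. Given a $\Sigma_1$-formula $\sigma(x)$, let $\theta$ be $\exists x\,\exists y\,(\sigma^!(x)\land\psi(x,y))$. By provable $\Sigma_1$-completeness,
$$
T\vdash\exists x\,\sigma^!(x)\to\Box_T^{(k)}\theta .
$$
This is a $\BS$-sentence, so $S+\pi$ proves it as well. By \eqref{eq:iter}, $S\vdash\exists x\,\sigma^!(x)\to\Box_S^{(k)}(\theta\lor\neg\pi)$. Using provable $\Sigma_1$-completeness again, and the provable uniqueness of $x$ in $\sigma^!(x)$, we obtain
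$$
S\vdash\sigma^!(x)\to\Box_S^{(k)}\exists y\,(\psi(\num x,y)\lor\neg\pi).
$$
The $\Sigma_1$-formula $\psi\lor\neg\pi$ does not depend on $\sigma$, and it defines the graph of $F$ because $\pi$ is true. So $F\in\Fl^k(S)$. The other inclusion is symmetric. The two inequalities follow from Lemmas \ref{lm:bound} and \ref{lm:small}.
\end{proof}

For example, by \eqref{eq:facts}, elementary equivalence of the algebras implies that $\sR_T$ is bounded by $\sR_S\circ g$ for some $g\in\Fl(S)$, and vice versa. We next show that no smaller class can take the place of $\Fl(S)$, as far as nondecreasing functions are concerned.

\begin{theorem}\label{th:opt}
Let $g\in\Fl(S)$ be nondecreasing. There is an elementary axiomatization $T$ of the theorems of $S$ such that $S\vdash\Box_T\phi\eqv\Box_S\phi$ for every sentence $\phi$, so that $\fD_T=\fD_S$, and such that some $G\in\cF^1_T(\EA)$ bounds both $g$ and $\sR_S\circ g$. For each $k\ge1$, the function $\sR_S^{(k)}\circ g$ is bounded by a function in $\cF^k_T(\EA)$.
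\end{theorem}
\begin{proof}
Let $\psi$ be a definition of $g$ such that $S$ locally proves $\exists y\,\psi(x,y)$. By \eqref{eq:facts}, there is a definition $\varrho$ of $\sR_S$ with $\EA\vdash\forall y\,\Box_S\exists z\,\varrho(\num y,z)$. Put
$$
\xi(n):=\exists x\ge n\,\exists y\,\exists z\,(\psi(x,y)\land\varrho(y,z)).
$$
Let $T$ be $S$ with the additional axioms $\xi(\num n)$, $n\in\nat$. These are true $\Sigma_1$-sentences, so $T$ and $S$ have the same theorems. Provably, $\xi(n')$ implies $\xi(n)$ for $n\le n'$. So the formalized deduction theorem gives
$$
\EA\vdash\Box_T\phi\eqv\exists n\,\Box_S(\xi(\num n)\to\phi).
$$
Suppose that $M\models S+\Box_T\phi$. Then $M\models\Box_S(\xi(\num a)\to\phi)$ for some $a\in\cK(M)$. There is $b\in M$ with $\psi(a,b)$. In $M$ we have $\Box_S\psi(\num a,\num b)$ and $\Box_S\exists z\,\varrho(\num b,z)$. Hence $\Box_S\xi(\num a)$, and so $\Box_S\phi$. Thus $S\vdash\Box_T\phi\to\Box_S\phi$. The converse implication is obvious.

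Let $G(n)$ be the least witness of $\xi(\num n)$. Since $\EA\vdash\forall n\,\Box_T\xi(\num n)$, we have $G\in\cF^1_T(\EA)$. Also, $G(n)\ge g(x)$ and $G(n)\ge\sR_S(g(x))$ for some $x\ge n$. By monotonicity, $G$ bounds $g$ and $\sR_S\circ g$. Finally, $S$ is $\EA$-provably contained in $T$, so $\sR_S^{(k-1)}\in\cF^{k-1}_S(\EA)\subseteq\cF^{k-1}_T(\EA)$. By \eqref{eq:facts}, $\sR_S^{(k-1)}\circ G\in\cF^k_T(\EA)$.
\end{proof}

Theorems \ref{th:main} and \ref{th:opt} together describe exactly which growth rates are compatible with a given algebra.

\begin{corollary}\label{cor:exact}
For a theory $S$, a number $k\ge1$ and a nondecreasing function $F$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $F$ is bounded by a function in $\cF^k_T(T)$ for some $T$ with $\fD_T\equiv\fD_S$;
\item[$(ii)$] $F$ is bounded by a function in $\cF^k_T(\EA)$ for some $T$ with $\fD_T=\fD_S$;
\item[$(iii)$] $F$ is bounded by $\sR_S^{(k)}\circ g$ for some nondecreasing $g\in\Fl(S)$.
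\end{itemize}
\end{corollary}
\begin{proof}
Clearly $(ii)$ implies $(i)$, and $(iii)$ implies $(ii)$ by Theorem \ref{th:opt}. Assume $(i)$, with the bounding function $F'$. By Theorem \ref{th:main}, $F'\in\Fl^k(S)$. Since $F(n)\le\min_{x\ge n}F'(x)$, Lemma \ref{lm:bound} gives $(iii)$.
\end{proof}

We now answer the two questions from \cite{Kol}.

\begin{corollary}\label{cor:questions}
For every theory $S$ and every recursive function $H$ there are a theory $T$ with $\fD_T=\fD_S$ and a function $G\in\cF^1_T(\EA)$ such that
\begin{itemize}
\item[$(i)$] $G(n)\ge H(n)$ for infinitely many $n$;
\item[$(ii)$] $G$ dominates every function in $\cF^1_S(T)$, provided that each function in $\cF(S)$ is bounded by a nondecreasing function in $\cF(S)$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem \ref{th:opt} to the function $g$ from Proposition \ref{prop:wild}. Then $(i)$ is immediate. For $(ii)$, let $F\in\cF^1_S(T)$. This class equals $\cF^1_S(S)$ and contains $F+1$. Let $f(n)$ be the least $S$-proof of the sentence saying that $F(n)+1$ is defined. Then $f\in\cF(S)$ and $F(n)<\sR_S(f(n))$. By the proviso, $g$ dominates $f$. Hence $F(n)<\sR_S(g(n))\le G(n)$ for almost all $n$.
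\end{proof}

The proviso in $(ii)$ holds, for instance, for $\EA$ and $\PA$. So the answer to Kolmakov's Question 1 is negative. In $(i)$, take a recursive $H$ dominating all functions $\sR_S^{(k+1)}\circ q$ with $k\in\nat$ and $q$ elementary. We see that the inequality of Theorem \ref{th:kol} need not hold for almost all $n$, for any $S$ and any $k\ge1$. So the answer to Question 2 is negative too.

For particular pairs of theories it is often easiest to apply Theorem \ref{th:rigid} directly. Recall that $\Rfn_{\Sigma_1}(U)$ is the schema $\Box_U\sigma\to\sigma$ for $\Sigma_1$-sentences $\sigma$.

\begin{corollary}\label{cor:rfn}
Let $U$ be a theory and $\pi_0$ a true $\Pi_1$-sentence. Suppose that $T+\pi_0\vdash\Rfn_{\Sigma_1}(U)$ and that $S$ is contained in $U+\pi_0$. Then $\fD_T\not\equiv\fD_S$.
\end{corollary}
\begin{proof}
Otherwise, let $\pi$ be given by Theorem \ref{th:rigid}, and assume that it implies $\pi_0$. The $\BS$-sentence $\Box_U\neg\pi\to\neg\pi$ is provable in $T+\pi$. Hence it is provable in $S+\pi$, and so in $U+\pi$. It is also provable in $U+\neg\pi$. By L\"ob's theorem $U\vdash\neg\pi$, which contradicts $\Sigma_1$-soundness.
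\end{proof}

For $U=S$ this is \cite[Theorem 5]{Kol}, without the assumption that $T$ verifies its own provability of $\Rfn_{\Sigma_1}(S)$. The next example is of a new kind.

\begin{corollary}\label{cor:new}
There is a theory $S$ such that $\EA$ proves that $S$ and $\PA$ have the same $\Sigma_1$-theorems and the same $\Pi_1$-theorems, while $\fD_{\PA}\not\equiv\fD_S$.
\end{corollary}
\begin{proof}
Let $S$ be $\EA$ with the axioms $\gamma\land\num p=\num p$, where $p$ is a $\PA$-proof of a sentence $\gamma\in\Sigma_1\cup\Pi_1$. For such sentences, proofs are translated between $S$ and $\PA$ by elementary functions, provably in $\EA$. The $\Sigma_1$-sentences among the $\gamma$ are provable in $\EA$, and the $\Pi_1$-sentences follow from one true $\Pi_1$-sentence $\pi_0$. Since $\PA\vdash\Rfn_{\Sigma_1}(\EA)$, Corollary \ref{cor:rfn} applies with $U=\EA$.
\end{proof}

Here $\sR_S$ and $\sR_{\PA}$ agree up to an elementary change of the argument, and $\cF^k_S(\EA)=\cF^k_{\PA}(\EA)$ for all $k$. So the last assertion of Theorem \ref{th:kol} holds for this pair in both directions, as one sees by applying that theorem to the identity maps. The example also shows that $\BS$ cannot be replaced with $\Sigma_1\cup\Pi_1$ in Theorem \ref{th:shaviso}.

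\section{Recursive isomorphisms}

The necessary condition of Theorem \ref{th:rigid} speaks about each standard sentence $\beta$ separately. The sufficient condition of Theorem \ref{th:shaviso} is uniform in $\beta$. For isomorphisms induced by recursive maps on sentences, the exact condition lies between the two.

Let $\ell$ be an unbounded elementary function which is nondecreasing provably in $\EA$. A sentence has \emph{level} $\le m$ if it is a boolean combination of $\top$ and the sentences $\sigma_i$, $i<m$. An element $\beta\in\cK(M)$ is \emph{small} if, in $M$, it is a sentence of level $\le\ell(a)$ for some $a\in\cK(M)$. All standard $\BS$-sentences are small. We call $T$ and $S$ \emph{locally coherent} if, for some such $\ell$,
$$
M\models\Box_T\beta\eqv\Box_S\beta
$$
for every model $M$ of $T$ or of $S$ and every small $\beta\in\cK(M)$. The hypothesis of Theorem \ref{th:shaviso} implies local coherence with $\ell(x)=x$.

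Suppose $\ell$ is fixed. For a sentence $\phi$ of $T$ and a sentence $\psi$ of $S$, write $\phi\approx\psi$ if
$$
M\models\Box_T(\phi\to\beta)\eqv\Box_S(\psi\to\beta)
$$
for all $M$ and $\beta$ as above. By $\Sigma_1$-soundness, $T+\phi$ and $S+\psi$ then have the same $\BS$-theorems. The next lemma is the step of a back-and-forth construction. Its method, which combines the Pour-El--Kripke argument with partially conservative sentences, is that of Shavrukov \cite{Shav97a}.

\begin{lemma}\label{lm:split}
Let $\phi\approx\psi$. Given a sentence $\phi'$ of $T$, one can effectively find a sentence $\psi'$ of $S$ such that $\phi\land\phi'\approx\psi\land\psi'$ and $\phi\land\neg\phi'\approx\psi\land\neg\psi'$.
\end{lemma}
\begin{proof}
Write $\phi_1=\phi\land\phi'$ and $\phi_0=\phi\land\neg\phi'$, and similarly $\psi_1$ and $\psi_0$. Let $t^i_x$ be the conjunction of all $\beta$ of level $\le\ell(x)$ with $T\vdash_x\phi_i\to\beta$. Let $s^i_x$ be the conjunction of all $\beta$ of level $\le\ell(x)$ with $S\vdash_x\psi_i\to\beta$. Put $u_x=t^0_x\land s^1_x$ and $v_x=t^1_x\land s^0_x$. By the diagonal lemma, choose $\psi'$ such that
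$$
\EA\vdash\psi'\eqv\exists x\,\bigl(\neg\Tr(u_x)\land\forall z<x\,\Tr(v_z)\bigr).
$$

Let $M$ be a model of $T$ or of $S$, and let $a\in\cK(M)$. We argue in $M$. All proofs constructed below are elementary in the given ones, so $\EA$ suffices. Consider the small sentences
$$
P=\bigvee_{x\le a}\Bigl(\neg u_x\land\bigwedge_{z<x}v_z\Bigr),\qquad
Q=\bigvee_{x\le a}\Bigl(\neg v_x\land\bigwedge_{z\le x}u_z\Bigr).
$$
Since $\ell$ is nondecreasing, $u_a$ implies $u_x$ and $v_a$ implies $v_x$ for $x\le a$. Considering the least $x$ at which $u_x$ or $v_x$ fails, we obtain the tautologies
\begin{equation}\label{eq:taut}
P\to\neg u_a,\qquad Q\to\neg v_a,\qquad \neg P\land\neg Q\to u_a\land v_a .
\end{equation}
By the choice of $\psi'$, the theory $S$ proves $P\to\psi'$ and $Q\to\neg\psi'$. Hence $S+\psi$ proves the first two of the sentences
\begin{equation}\label{eq:three}
P\to s^1_a,\qquad Q\to s^0_a,\qquad t^0_a\lor t^1_a,
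\end{equation}
and $T+\phi$ proves the third. These sentences are small and $\phi\approx\psi$. So both theories prove all three.

Reason in $T+\phi_1$, where $t^1_a$ holds. If $Q$, then $s^0_a$ by \eqref{eq:three}, so $v_a$, contrary to \eqref{eq:taut}. Hence $\neg Q$, and so $P$ or $u_a$ holds. In either case $s^1_a$ holds.

Now reason in $S+\psi_1$, where $s^1_a$ and $\neg Q$ hold. If $P$, then $\neg u_a$, so $\neg t^0_a$, and $t^1_a$ holds by \eqref{eq:three}. If $\neg P$, then $v_a$, and again $t^1_a$ holds.

Interchanging $0$ with $1$, $P$ with $Q$, and $u$ with $v$, we get the same conclusions for the index $0$. Thus, for $i=0,1$,
$$
M\models\Box_T(\phi_i\to s^i_a)\land\Box_S(\psi_i\to t^i_a).
$$
If $\beta$ is small and $M\models\Box_T(\phi_i\to\beta)$, then $\beta$ is a conjunct of $t^i_a$ for a large enough $a\in\cK(M)$. So $M\models\Box_S(\psi_i\to\beta)$. The converse is obtained in the same way from $s^i_a$.
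\end{proof}

\begin{theorem}\label{th:crit}
There is a recursive isomorphism $\fD_T\to\fD_S$ fixing every $\BS$-sentence if and only if $T$ and $S$ are locally coherent.
\end{theorem}
\begin{proof}
Assume local coherence, that is, $\top\approx\top$. Enumerate the sentences of $T$ and of $S$ alternately. Starting from the pair $(\top,\top)$, use Lemma \ref{lm:split} and its symmetric version to split all current pairs by the next sentence. At each stage we have finite partitions of $\top$ in the two algebras. Corresponding cells are related by $\approx$, so one of them is refutable exactly when the other is. Every sentence of either theory eventually becomes equivalent to a disjunction of cells. This defines a recursive boolean isomorphism $e$. Since $\approx$ is preserved by disjunctions, $\phi\approx e(\phi)$ for all $\phi$.

For $\beta\in\BS$, the relations $\beta\approx e(\beta)$ and $\neg\beta\approx\neg e(\beta)$ give $e(\beta)=\beta$. The relation $\neg\phi\approx\neg e(\phi)$, applied to the sentence $\bot$, gives $S\vdash\Box_T\phi\eqv\Box_S e(\phi)$. Hence $e(\Box_T\phi)=\Box_T\phi=\Box_S e(\phi)$ in $\fD_S$.

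Conversely, let $e$ be a recursive isomorphism fixing all $\BS$-sentences. For a $\Sigma_1$-formula $\sigma(x)$ put $\phi_\sigma:=\forall x\,(\sigma^!(x)\to\Tr(x))$. For all $\beta\in\BS$ we have
$$
T\vdash\sigma^!(\num\beta)\to(\phi_\sigma\eqv\beta),
$$
and this is verifiable in $\EA$ uniformly in $\beta$. Applying $e$, we get for each standard $\beta$
\begin{equation}\label{eq:image}
S\vdash\sigma^!(\num\beta)\to(e(\phi_\sigma)\eqv\beta).
\end{equation}
Let $\mathcal{N}_m$ be the finite set of full disjunctive normal forms in $\sigma_0,\dots,\sigma_{m-1}$. Let $\ell(x)$ be the largest $m\le x$ with the following property: for all formulas $\sigma<m$ and all $\beta\in\mathcal{N}_0\cup\dots\cup\mathcal{N}_m$, both the computation of $e(\phi_\sigma)$ and some proof of \eqref{eq:image} have codes $\le x$. This function is elementary, provably nondecreasing and unbounded.

Let $M$ be a model of $T$ or of $S$, and let $\beta\in\cK(M)$ have level $\le\ell(a)$, where $a\in\cK(M)$. Replacing $\beta$ with its normal form, we may assume that $\beta\in\mathcal{N}_{\ell(a)}$. Choose a standard $\sigma$ with $M\models\sigma^!(\beta)$, and then $a'\ge a$ with $\ell(a')>\sigma$. By the definition of $\ell$, the sentence in \eqref{eq:image} has an $S$-proof in $M$. Also, $\sigma^!(\num\beta)$ is provable in $M$ in both theories. Therefore
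$$
M\models(\Box_T\beta\eqv\Box_T\phi_\sigma)\land(\Box_S\beta\eqv\Box_S e(\phi_\sigma)).
$$
Since $e$ fixes $\Box_T\phi_\sigma$, the theory $S$ proves $\Box_T\phi_\sigma\eqv\Box_S e(\phi_\sigma)$. This equivalence is itself fixed by $e$, so $T$ proves it too. Hence $M\models\Box_T\beta\eqv\Box_S\beta$.
\end{proof}

By rigidity, the requirement that $\BS$-sentences be fixed costs only one true $\Pi_1$-sentence.

\begin{corollary}\label{cor:crit}
The following are equivalent:
\begin{itemize}
\item[$(i)$] $\fD_{T+\pi}$ and $\fD_{S+\pi}$ are recursively isomorphic for some true $\Pi_1$-sentence $\pi$;
\item[$(ii)$] $T+\pi$ and $S+\pi$ are locally coherent for some true $\Pi_1$-sentence $\pi$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{th:crit}, $(ii)$ implies $(i)$. Given $(i)$, Theorem \ref{th:rigid}$(iii)$ allows us to strengthen $\pi$ so that the same recursive map induces an isomorphism fixing all $\BS$-sentences. Now apply Theorem \ref{th:crit}.
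\end{proof}

{\em Remark.} The sentence $\pi$ cannot be omitted from Theorem \ref{th:rigid}. Let $\rho$ be the Rosser sentence $\Box_T\neg\rho\prec\Box_T\rho$, and let $S=T+\neg\rho$. Then $S$ has more $\Pi_1$-theorems than $T$, and $\EA$ proves $\rho\to\Box_T\bot$ and $\Box_T\rho\to\Box_T\bot$. Let $\Gamma$ be the class of boolean combinations of the sentences $\sigma_i\lor\Box_T\bot$.

Argue in $\EA$, and suppose that $\gamma\in\Gamma$ and $\Box_S\gamma$. The theory $T+\Box_T\bot$ decides $\gamma$. If it proves $\gamma$, then $\Box_T\gamma$, since $\rho$ implies $\Box_T\bot$. If it refutes $\gamma$, then $\Box_T(\Box_T\bot\to\rho)$. L\"ob's theorem then gives $\Box_T\rho$, so $\Box_T\bot$, and again $\Box_T\gamma$. Thus $\EA\vdash\forall\gamma\in\Gamma\,(\Box_T\gamma\eqv\Box_S\gamma)$. Every $\Box_T\phi$ is equivalent to a member of $\Gamma$. So Lemma \ref{lm:split} and the first half of the proof of Theorem \ref{th:crit} go through with $\sigma_i\lor\Box_T\bot$ in place of $\sigma_i$, and they yield $\fD_T\cong\fD_S$.

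\medskip

Two points separate Corollary \ref{cor:crit} from a full classification, and we have not been able to settle either of them.

\begin{question}
Is $\fD_{T+\pi}\cong\fD_T$ for every true $\Pi_1$-sentence $\pi$? In particular, is this so for $T=\PA$ and $\pi=\neg\Box_{\PA}\bot$?
\end{question}

\begin{question}
If $\fD_T\cong\fD_S$, must $\fD_{T+\pi}$ and $\fD_{S+\pi}$ be recursively isomorphic for some true $\Pi_1$-sentence $\pi$?
\end{question}

\end{document}
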